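\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Kh}{\mathit{Kh}}
\newcommand{\cs}{\mathbin{\#}}
\newcommand{\kChCob}{\Bbbk\mathbf{ChCob}}

\begin{document}

\title{On the generalized Khovanov homology of composite links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Putyra proved that the generalized Khovanov complex, and with it the odd one, takes disjoint unions and connected sums of link diagrams to tensor products. We give a short proof, valid for every chronological TQFT. We write down one product on chains and check that it is associative, unital, and satisfies the Leibniz rule. The algebra of the unknot, its two actions, and both isomorphisms are special cases of this product.
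\end{abstract}

\maketitle

\section{Introduction}

In Khovanov homology a single operation, merging two circles, accounts for the behavior of connected sums. It turns the module $A$ of a circle into an algebra, lets $A$ act on the complex of a based diagram, and identifies the complex of $D\cs D'$ with a tensor product over $A$ \cite{KhHom,KhPatterns}. In odd Khovanov homology \cite{ORS}, and in the generalized theory \cite{ChCob} that contains both variants, saddles commute only up to scalars and this argument breaks down. Putyra showed that its conclusion survives \cite[Theorem~6.7]{Triply}. For every chronological TQFT $\F$ there are isomorphisms of complexes
\[
\F\Kh(D\sqcup D')\cong\F\Kh(D)\otimes_\Bbbk\F\Kh(D'),
\qquad
\F\Kh(D\cs D')\cong\F\Kh(D)\otimes_{A'}\F\Kh(D'),
\]
the second up to an overall degree shift, where $A'$ is the module of a circle with a shifted grading. The purpose of this note is to give a simpler proof.

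The argument in \cite{Triply} takes place in a category of cobordisms with formal degree shifts. It compares two cubes for a disjoint union and adapts the comparison to a connected sum. It then develops a pictorial calculus for the shifts to show, in separate steps, that the shifted circle is an algebra object, that resolutions are bimodule objects, and that saddles are homomorphisms. For the odd theory alone, Dunfield, Lipshitz and Sch\"utz gave a streamlined version in terms of exterior algebras \cite[Theorem~2.10]{DLS}. They set up the two actions, examine four kinds of edges in the cube of a disjoint union, pass from there to the connected sum, and check that the resulting map is balanced and linear on either side. There are also extensions of the theory to tangles \cite{NP,SV}, which require considerably more structure.

We replace these steps with three identities for one product. Let $*$ be either $\sqcup$ or $\#$, let $\mu\colon\Sigma\sqcup\Sigma'\to\Sigma*\Sigma'$ be respectively the identity or the merge at the basepoints, and let $e\in\Z^2$ be the degree of $\mu$. For chains $x$ of $D$ and $y$ of $D'$ we put
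\begin{equation}\label{eq:intro}
x\cdot y:=\lambda\bigl(|x|+e,\,s(\eta)+e\bigr)\,\F(\mu)(x\otimes y).
\end{equation}
Here $\lambda$ is the commutation factor of the theory, and $s(\eta)$ counts the merges and splits that lead to the resolution carrying $y$. This product satisfies the Leibniz rule, is associative, and has a unit. Taking some of the factors to be the crossingless unknot yields the algebra $A'$, its actions on the complexes, and a balanced chain map of bimodules. The unit shows that this map is bijective. Thus no module structure has to be built in advance, merges and splits need no separate treatment, and the two operations are handled at once.

The idea of using $s$ to control the signs is Putyra's. The closest earlier work is \cite{DLS}: in the odd case \eqref{eq:intro} and our sign assignment reduce to the formulas found there. What we add is the formula for an arbitrary chronological TQFT, and the use of its associativity in place of the separate constructions. From the literature we take only the definition of the complex. The effect of moving a basepoint past a crossing, also studied in \cite{Triply}, plays no part in the theorem and is not discussed here.

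\subsection*{Outline}
Sections~\ref{sec:tqft} and~\ref{sec:complex} recall chronological TQFTs and the generalized complex. The three identities are proved in Section~\ref{sec:product}. In Section~\ref{sec:module} we read off the module structure and deduce the two isomorphisms, stated as Theorem~\ref{thm:main}.

\section{Chronological TQFTs}\label{sec:tqft}

Let $\Bbbk=\Z[X,Y,Z^{\pm1}]/(X^2-1,Y^2-1)$, and define $\lambda\colon\Z^2\times\Z^2\to\Bbbk^\times$ by
\[
\lambda\bigl((a,b),(a',b')\bigr)=X^{aa'}Y^{bb'}Z^{ab'-a'b}.
\]
We constantly use that $\lambda$ takes sums to products in each variable and that $\lambda(g,g')=\lambda(g',-g)$. Any commutative $\Bbbk$-algebra may replace $\Bbbk$ below. The even theory has $X=Y=Z=1$, and the odd one has $X=Z=1$, $Y=-1$.

The $\Bbbk$-linear category $\kChCob$ of \cite{ChCob} has collections of circles as objects. Its morphisms are spanned by cobordisms whose critical points are oriented and ordered in time. Such a cobordism has the degree
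\[
|W|=(\#\text{births}-\#\text{merges},\ \#\text{deaths}-\#\text{splits}).
\]
The twists that permute circles form a symmetry of degree zero, and we do not display them. Connected sums are formed for \emph{based} collections, and for cobordisms carrying a vertical line that joins the basepoints. Identity cobordisms are written as $1$.

We need the following defining relations of $\kChCob$. For $*\in\{\sqcup,\#\}$,
\begin{equation}\label{eq:interchange}
(1*W')(W*1)=\lambda(|W'|,|W|)\,(W*1)(1*W').
\end{equation}
Further, a merge whose orienting arrow points to the left cancels a birth of its left input, and reversing the arrow multiplies a merge by $X$.

\begin{definition}
A \emph{chronological TQFT} is a linear, degree-preserving functor $\F$ from $\kChCob$ to $\Z^2$-graded $\Bbbk$-modules that takes $\varnothing$ to $\Bbbk$, disjoint unions to tensor products, and twists to the maps $x\otimes y\mapsto\lambda(|x|,|y|)\,y\otimes x$, and that satisfies
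\begin{equation}\label{eq:koszul}
(W\sqcup1)(x\otimes y)=Wx\otimes y,\qquad
(1\sqcup W')(x\otimes y)=\lambda(|W'|,|x|)\,x\otimes W'y.
\end{equation}
Here and below, elements are homogeneous, $|x|$ is the degree of $x$, and $Wx$ stands for $\F(W)(x)$.
\end{definition}

Fix such an $\F$, and fix one of the two operations $*$. When $*=\#$, all collections, cobordisms and diagrams entering a connected sum are based. We use the following notation.
\[
\begin{array}{l|c|c}
 & *=\sqcup & *=\#\\ \hline
\text{the unit $E$ of $*$} & \varnothing & \text{a based circle}\\
\iota\colon\varnothing\to E & \text{identity} & \text{birth}\\
\mu\colon\Sigma\sqcup\Sigma'\to\Sigma*\Sigma' & \text{identity} & \text{merge of the based circles, arrow towards $\Sigma$}\\
e=|\mu|=-|\iota| & (0,0) & (-1,0)
\end{array}
\]
For $x\in\F(\Sigma)$ we write $[x]:=|x|+e$. The element $u:=\F(\iota)(1)\in\F(E)$ has $[u]=0$.

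\begin{lemma}\label{lem:mu}
The cobordism $\mu$ satisfies
\begin{gather}
(W*1)\,\mu=\lambda(|W|,e)\,\mu\,(W\sqcup1),\qquad
(1*W')\,\mu=\lambda(|W'|,e)\,\mu\,(1\sqcup W'),\label{eq:mu-nat}\\
\mu\,(\mu\sqcup1)=\lambda(e,e)\,\mu\,(1\sqcup\mu),\label{eq:mu-assoc}\\
\mu\,(\iota\sqcup1)=1,\qquad \mu\,(1\sqcup\iota)=\lambda(e,e)\,1.\label{eq:mu-unit}
\end{gather}
\end{lemma}

\begin{proof}
There is nothing to prove for $\sqcup$. For $\#$, the first three equalities are instances of \eqref{eq:interchange}: the two cobordisms involved act on different summands of
\[
\Sigma\cs(E\sqcup\Sigma'),\qquad(\Sigma\sqcup E)\cs\Sigma',\qquad(\Sigma\sqcup E)\cs(\Sigma'\sqcup\Sigma'')
\]
respectively. The equalities \eqref{eq:mu-unit} are the cancellation of a birth, in the second case after reversing the arrow, which costs $X=\lambda(e,e)$.
\end{proof}

\section{The generalized Khovanov complex}\label{sec:complex}

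We recall the construction of \cite{ChCob}, with the grading of \cite{Triply}.

\subsection{The cube of resolutions}
Let $D$ be an oriented link diagram on the sphere with $n_+$ positive and $n_-$ negative crossings, each decorated with an arrow. A vertex $\xi$ of the cube $\{0,1\}^{n_++n_-}$ carries a resolution $D_\xi$. An edge $\alpha\colon\xi\to\xi_1$ carries a saddle $W_\alpha\colon D_\xi\to D_{\xi_1}$, oriented by the arrow. Let $\|\xi\|$ be the sum of the coordinates of $\xi$.

Let $s(\xi)\in\Z^2$ be the pair consisting of the number of merges and the number of splits on a directed path from the initial vertex to $\xi$. It does not depend on the path, because the sum of the two numbers is $\|\xi\|$ and their difference is the change in the number of circles. For every edge $\alpha\colon\xi\to\xi_1$ we have
\begin{equation}\label{eq:s}
s(\xi_1)=s(\xi)-|W_\alpha|.
\end{equation}

\subsection{Sign assignments}
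The two directed paths $p,q$ around a square face give cobordisms related by $W_p=\psi(p,q)\,W_q$. The unit $\psi(p,q)$ is specified as part of the construction (see \cite[Table~1]{Triply}), and two features of its definition matter here.
\begin{enumerate}
\item[(a)] It depends only on the isotopy class of the configuration formed by the two arrows and the circles they touch.
\item[(b)] If the two saddles lie in different summands of a disjoint union or a connected sum, it is the coefficient in \eqref{eq:interchange}.
\end{enumerate}
A \emph{sign assignment} is a labeling $\epsilon$ of the edges by units of $\Bbbk$ such that on every face
\begin{equation}\label{eq:sign}
\psi(p,q)\,\epsilon(p)=-\epsilon(q),
\end{equation}
where $\epsilon(p)$ is the product of the labels along $p$. Every diagram has one \cite{ChCob}.

\subsection{The complex}
Put $C(D):=\bigoplus_\xi\F(D_\xi)$. An element $x\in\F(D_\xi)$ has the homological degree $h(\xi):=\|\xi\|-n_-$, the internal degree $\deg x:=[x]+s(\xi)$, and the differential
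\[
dx:=\sum_{\alpha\colon\xi\to\xi_1}\epsilon(\alpha)\,W_\alpha x.
\]
By \eqref{eq:s} the differential preserves $\deg$. The ratio of two sign assignments is a cocycle on the cube, hence a coboundary. So the corresponding complexes are identified by multiplying each $\F(D_\xi)$ by a unit, and we may use any sign assignment we like.

The \emph{generalized Khovanov complex} is
\begin{equation}\label{eq:normal}
\F\Kh(D):=C(D)\{g(D)\},\qquad
g(D):=\Bigl(\tfrac{n_+-\ell_0}{2}-n_-,\ \tfrac{n_++\ell_0}{2}-n_-\Bigr)-e,
\end{equation}
where $\ell_0$ is the number of circles in the initial resolution and $\{g\}$ raises internal degrees by $g$. This shift only relabels degrees and never enters $\lambda$.

\section{A product for composite links}\label{sec:product}

Let $D$ and $D'$ be diagrams with sign assignments $\epsilon$ and $\epsilon'$, drawn side by side. When $*=\#$, we join them at their basepoints by a band compatible with the orientations, and put the new basepoint on the band.

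The vertices of the cube of $D*D'$ are pairs $\xi\eta$, with resolutions $D_\xi*D'_\eta$. Its edges are of the form $\alpha\eta$ or $\xi\beta$, with saddles $W_\alpha*1$ and $1*W_\beta$ respectively. In particular $s(\xi\eta)=s(\xi)+s(\eta)$ and $h(\xi\eta)=h(\xi)+h(\eta)$. Define
\begin{equation}\label{eq:eps}
\tilde\epsilon(\alpha\eta):=\lambda\bigl(|W_\alpha|,s(\eta)\bigr)\,\epsilon(\alpha),\qquad
\tilde\epsilon(\xi\beta):=(-1)^{h(\xi)}\,\epsilon'(\beta).
\end{equation}

\begin{lemma}\label{lem:sign}
The labeling $\tilde\epsilon$ is a sign assignment for $D*D'$.
\end{lemma}

\begin{proof}
Suppose both crossings of a face belong to the same diagram. Then $\psi$ has the same value as in that diagram, by (a). The extra factors in \eqref{eq:eps} contribute equally to the two paths, since these have the same length and the same total degree. So \eqref{eq:sign} is inherited from $\epsilon$ or $\epsilon'$.

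Any other face is spanned by edges $\alpha\colon\xi\to\xi_1$ and $\beta\colon\eta\to\eta_1$. Let $p$ be $\alpha\eta$ followed by $\xi_1\beta$, and let $q$ be $\xi\beta$ followed by $\alpha\eta_1$. By (b) we have $\psi(p,q)=\lambda(|W_\beta|,|W_\alpha|)$. By \eqref{eq:s} and \eqref{eq:eps},
\[
\tilde\epsilon(\alpha\eta_1)=\psi(p,q)\,\tilde\epsilon(\alpha\eta),\qquad
\tilde\epsilon(\xi\beta)=-\tilde\epsilon(\xi_1\beta).
\]
The product of these two equalities is \eqref{eq:sign}.
\end{proof}

From now on $C(D*D')$ is formed with $\tilde\epsilon$. Write $t(\eta):=s(\eta)+e$.

\begin{definition}
The \emph{product} of $x\in\F(D_\xi)$ and $y\in\F(D'_\eta)$ is
\[
x\cdot y:=\lambda\bigl([x],t(\eta)\bigr)\,\mu(x\otimes y)\ \in\ \F(D_\xi*D'_\eta).
\]
It extends to a bilinear map $C(D)\times C(D')\to C(D*D')$.
\end{definition}

Since $[x\cdot y]=[x]+[y]$, the product adds internal degrees as well as homological ones.

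\begin{proposition}\label{prop:product}
For $x\in\F(D_\xi)$, $y\in\F(D'_\eta)$ and $z\in\F(D''_\theta)$,
\begin{enumerate}
\item $d(x\cdot y)=dx\cdot y+(-1)^{h(\xi)}\,x\cdot dy$,
\item $(x\cdot y)\cdot z=x\cdot(y\cdot z)$ in $\F(D_\xi*D'_\eta*D''_\theta)$,
\item $u\cdot x=x=x\cdot u$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $W=W_\alpha$ and $W'=W_\beta$ for edges $\alpha\colon\xi\to\xi_1$ and $\beta\colon\eta\to\eta_1$. Then $[Wx]=[x]+|W|$ and $t(\eta_1)=t(\eta)-|W'|$, so \eqref{eq:mu-nat} and \eqref{eq:koszul} give
\begin{align*}
\lambda(|W|,s(\eta))\,(W*1)(x\cdot y)
 &=\lambda(|W|,t(\eta))\,\lambda([x],t(\eta))\,\mu(Wx\otimes y)=(Wx)\cdot y,\\
(1*W')(x\cdot y)
 &=\lambda(|W'|,[x])\,\lambda([x],t(\eta))\,\mu(x\otimes W'y)=x\cdot(W'y).
\end{align*}
Multiply the first line by $\epsilon(\alpha)$ and the second by $(-1)^{h(\xi)}\epsilon'(\beta)$, and sum over all $\alpha$ and $\beta$.

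(2) Put $w=\mu(x\otimes\mu(y\otimes z))$. By \eqref{eq:mu-assoc} and \eqref{eq:koszul} we have $\mu(\mu(x\otimes y)\otimes z)=\lambda(e,[x])\,w$. Since $t(\eta\theta)=t(\eta)+t(\theta)-e$,
\begin{align*}
(x\cdot y)\cdot z&=\lambda([x],t(\eta))\,\lambda([x]+[y],t(\theta))\,\lambda([x],-e)\,w\\
&=\lambda([x],t(\eta\theta))\,\lambda([y],t(\theta))\,w=x\cdot(y\cdot z).
\end{align*}

(3) By \eqref{eq:mu-unit} and \eqref{eq:koszul} we have $\mu(u\otimes x)=x$ and $\mu(x\otimes u)=\lambda(e,[x])\,x$. It remains to note that $[u]=0$, and that $t=e$ at the only vertex of the crossingless diagram $E$.
\end{proof}

\section{Module structure and tensor products}\label{sec:module}

We have $E*D=D=D*E$, and in both cases \eqref{eq:eps} returns the sign assignment of $D$. Letting some of the diagrams in Proposition~\ref{prop:product} be $E$ therefore gives the following.

\begin{corollary}\label{cor:module}
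The product makes $B:=C(E)$ an associative graded algebra with unit $u$, and it makes $C(D)$ a complex of graded $B$-bimodules.\qed
\end{corollary}

For $\sqcup$ the algebra $B$ is $\Bbbk$, acting by scalars. For $\#$ it is $A':=\F(\bigcirc)\{-1,0\}$. The actions preserve each $\F(D_\xi)$ and do not involve $\epsilon$, so they commute with a change of sign assignment.

\begin{remark}
These are the structures of \cite[Section~6]{Triply}, where they are defined as merges conjugated by degree shifts. On a resolution shifted by $t$, the rule \eqref{eq:koszul} turns those maps into
\[
a\otimes y\mapsto\lambda([a],t)\,\mu(a\otimes y),\qquad
x\otimes a\mapsto\lambda([x],e)\,\mu(x\otimes a),
\]
a constant factor on each resolution being fixed by the requirement that $u$ act as the identity. The normalization used there differs from that of $C(D)$ by an overall shift $c\in\Z^2$. Such a shift keeps the right action and multiplies the left one by $\lambda([a],c)$. The chain automorphism $y\mapsto\lambda(\deg y,c)\,y$ intertwines the two left actions, so the isomorphisms of complexes below hold for either normalization.
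\end{remark}

\begin{theorem}\label{thm:main}
For every chronological TQFT $\F$ and all link diagrams $D$ and $D'$, the product induces an isomorphism of triply graded complexes
\[
\F\Kh(D)\otimes_\Bbbk\F\Kh(D')\ \cong\ \F\Kh(D\sqcup D').
\]
For based diagrams it induces an isomorphism of triply graded complexes of $A'$-bimodules
\[
\bigl(\F\Kh(D)\otimes_{A'}\F\Kh(D')\bigr)\bigl\{-\tfrac12,-\tfrac12\bigr\}\ \cong\ \F\Kh(D\cs D').
\]
\end{theorem}

\begin{proof}
By associativity the product descends to a homomorphism of graded $B$-bimodules
\[
\Phi\colon C(D)\otimes_BC(D')\longrightarrow C(D*D'),
\]
and by the Leibniz rule $\Phi$ is a chain map. We check that it is bijective at each vertex $\xi\eta$.

Write $D'_\eta=E\sqcup U$ and $V=\F(U)$. For any $\Sigma$ we have $\F(\Sigma*D'_\eta)=\F(\Sigma)\otimes V$, and $\mu$ does not touch $U$. Hence, for $x\in\F(\Sigma)$ and $v\in V$,
\[
x\cdot(u\otimes v)=\lambda([x],s(\eta))\,(x\cdot u)\otimes v=\lambda([x],s(\eta))\,x\otimes v.
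\]
So the map $\varphi_\Sigma\colon\F(\Sigma)\otimes V\to\F(\Sigma*D'_\eta)$ given by $x\otimes v\mapsto x\cdot(u\otimes v)$ is bijective. For $\Sigma=E$ it is an isomorphism of left $B$-modules $B\otimes V\cong\F(D'_\eta)$. It therefore identifies $\F(D_\xi)\otimes_B\F(D'_\eta)$ with $\F(D_\xi)\otimes V$, and under this identification $\Phi$ is the bijection $\varphi_{D_\xi}$.

Finally, \eqref{eq:normal} shows that $g(D*D')-g(D)-g(D')$ is $(0,0)$ for $\sqcup$ and $(-\frac12,-\frac12)$ for $\#$.
\end{proof}

The shift in the second formula is left implicit in \cite{Triply}; it is already present for two unknots. If $\F(\bigcirc)$ is free over the ground ring, as it is for the even, odd and generalized homologies, then the proof shows that $C(D')$ is a bounded complex of free left $B$-modules. In that case both tensor products agree with the derived ones.

\begin{remark}
Lemma~\ref{lem:sign} also gives the two formulas before a TQFT is applied \cite[Propositions~5.4 and~5.5]{Triply}. In that setting one adjoins formal shifts $\Sigma\{g\}$ and isomorphisms $i_g\colon\Sigma\to\Sigma\{g\}$ of degree $g$, which obey \eqref{eq:interchange}. Up to an overall shift, $\Kh(D)$ is built from the objects $D_\xi\{s(\xi)\}$ and the degree zero maps $\overline W_\alpha=i_{s(\xi_1)}W_\alpha\, i_{s(\xi)}^{-1}$. For $j_{\xi\eta}=(i_{s(\xi)}*1)(1*i_{s(\eta)})$, relation \eqref{eq:interchange} gives
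\[
(\overline W_\alpha*1)\,j_{\xi\eta}=\lambda(|W_\alpha|,s(\eta))\,j_{\xi_1\eta}\,(W_\alpha*1),\qquad
(1*\overline W_\beta)\,j_{\xi\eta}=j_{\xi\eta_1}\,(1*W_\beta).
\]
These are the coefficients in \eqref{eq:eps}. Hence the maps $j_{\xi\eta}\,i_{s(\xi\eta)}^{-1}$ form an isomorphism from $\Kh(D*D')$ to $\Kh(D)*\Kh(D')$, again up to an overall shift. The same two equalities hold for arbitrary morphisms of degree zero in place of $\overline W_\alpha$ and $\overline W_\beta$, so the isomorphism is natural with respect to them.
\end{remark}

\end{document}
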